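# Pinning and steering of a domain wall in a spinor Bose–Einstein condensate: a derivation without phenomenological dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equations of motion for a domain wall in a one-dimensional two-component condensate are derived, with error bounds, from the conservative Gross–Pitaevskii equation in weak external fields of size $\varepsilon$. No trial profile or dissipation function is assumed. The wall is damped by the sound it emits, and all coefficients are given in closed form. Two problems are treated. In a pinning potential the wall has no inertia, and it relaxes by a first-order law that holds up to times of order $\varepsilon^{-2}$. In a rotating transverse field it is steered by a fixed distance per turn if the two domains have different densities. This holds below an explicit critical frequency, for up to order $\varepsilon^{-1/3}$ turns.

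## I. Introduction

Vortices and domain walls are the basic defects of ordered media, and their motion is usually described by a few collective coordinates. For a ferromagnetic domain wall (DW) these are its position $R$ and the azimuth $\Phi$ of the spin at its centre [1]. With Gilbert damping, such a wall can lock to a circularly polarized field and propagate [2]. Walls also occur in immiscible two-component Bose–Einstein condensates [3]. There they can be pinned [4] and have been created under coherent coupling [5], and the related magnetic solitons oscillate under a constant force [6].

Kuratsuji [7] studied the condensate wall by freezing the magnitude of the order parameter and inserting trial profiles into the Lagrangian. He obtained a Newton equation for a pinned wall. After adding a dissipation function $\frac12(B\dot R^2+D\dot\Phi^2)$, he also obtained the steering law $R=(A/B)\alpha+R_0$ for a transverse field at angle $\alpha$. In that treatment $B$ and $D$ contain a free parameter and the approximations are not controlled.

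Rigorous work on these walls has concerned their existence and stability. Alama, Bronsard, Contreras and Pelinovsky [8] proved both, together with the persistence and spectral stability of pinned walls. Contreras, Pelinovsky and Plum [9] strengthened the orbital stability and bounded the drift of a free wall. For a gray soliton, Holmer and Malik [10] justified Hamiltonian equations up to times $\varepsilon^{-1}\log(1/\varepsilon)$; the sound emitted in their problem does not enter the leading-order motion. We know of no proved law of motion for a pinned or driven condensate wall.

In this paper we prove such a law. With $\hbar=m=1$, and a dot for the derivative in the slow time $\tau=\varepsilon t$, it reads

$$
B\dot R-A\dot\Phi=-\partial_R\mathcal V,\qquad A\dot R+D\dot\Phi=-\partial_\Phi\mathcal V. \tag{1}
$$

Here $\varepsilon\mathcal V$ is the energy of the wall in the external fields. The coefficients are

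$$
D=\frac{n_1n_2}{c_1n_2+c_2n_1},\qquad A=(c_1+c_2)D,\qquad B=\frac{c_1c_2(n_1-n_2)^2}{n_1n_2}\,D, \tag{2}
$$

where $n_j$ and $c_j$ are the densities and sound speeds of the two domains. We apply (1) to the two topics of [7]. For pinning, it replaces the Newton equation by a gradient flow. For steering, it shows that no external dissipation is needed, gives the value of $A/B$, and determines when the law fails.

Friction by sound emission is known at the physical level. The closest treatment is that of mobile impurities by Schecter, Gangardt and Kamenev [11]. The acoustics of an interface that converts one phase into another was studied for solid helium by Castaing and Nozières [12]. Our proof combines energy coercivity with local conservation laws, a strategy used for vortices and bright solitons in [13,14]. The added step is to correct the conserved quantities by the superfluid phase and to transport them along the incoming sound rays.

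## II. Preliminary

The order parameter is a spinor $\psi=(\psi_1,\psi_2)$ whose magnitude is free to vary. Put $a_j=|\psi_j|$, $\rho_j=a_j^2$ and $\rho=\rho_1+\rho_2$. A prime denotes $\partial_x$. The Lagrangian density is

$$
\tfrac i2(\psi^\dagger\partial_t\psi-\text{c.c.})-\tfrac12|\psi'|^2-W-\varepsilon\,\psi^\dagger\mathsf M(x,\varepsilon t)\psi ,
$$

with

$$
W=\tfrac12\big(\sqrt{g_{11}}\rho_1+\sqrt{g_{22}}\rho_2-\sqrt{2P}\big)^2+\big(g_{12}-\sqrt{g_{11}g_{22}}\big)\rho_1\rho_2,\qquad
\mathsf M=\begin{pmatrix}V_1&-\beta\\-\bar\beta&V_2\end{pmatrix}. \tag{3}
$$

We assume $g_{11},g_{22},P>0$ and immiscibility, $g_{12}>\sqrt{g_{11}g_{22}}$. The two pure phases coexist at pressure $P$, with

$$
n_j=\sqrt{2P/g_{jj}},\qquad c_j^2=g_{jj}n_j .
$$

The real functions $V=(V_1,V_2)$ are the pinning potential. The complex function $\beta$ is the transverse (Rabi) field, in the frame in which the coexisting phases are stationary. With $W_j=\partial W/\partial\rho_j$, the equation of motion is

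$$
i\partial_t\psi_j=-\tfrac12\psi_j''+W_j\psi_j+\varepsilon(\mathsf M\psi)_j . \tag{4}
$$

Let $q_j=\operatorname{Im}(\bar\psi_j\psi_j')$ and $q=q_1+q_2$. Equation (4) gives the balance laws

$$
\partial_t\rho_1+q_1'=\varepsilon s,\qquad \partial_t\rho_2+q_2'=-\varepsilon s,\qquad s=-2\operatorname{Im}(\beta\bar\psi_1\psi_2), \tag{5}
$$

$$
\partial_tq+\Pi'=\varepsilon f,\qquad f=-\psi^\dagger\mathsf M'\psi, \tag{6}
$$

where

$$
\Pi=|\psi'|^2-\tfrac14\rho''+\tfrac12g_{11}\rho_1^2+\tfrac12g_{22}\rho_2^2+g_{12}\rho_1\rho_2-P .
$$

For later use, set $\kappa_j=|\psi_j'|^2-(a_j')^2\ge0$. Then $|q_j|=a_j\sqrt{\kappa_j}$ almost everywhere, and the unperturbed energy splits as

$$
E(\psi)=\int\big(\tfrac12|\psi'|^2+W\big)dx=E(a)+\tfrac12\int(\kappa_1+\kappa_2)\,dx,\qquad a=(a_1,a_2). \tag{7}
$$

## III. The kink solution and its neighbourhood

We first construct the static kink. Its existence and nondegeneracy are known [8]; we include a short proof in the form we need. Write $e_+=(\sqrt{n_1},0)$, $e_-=(0,\sqrt{n_2})$, and $U^R=U(\cdot-R)$.

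**Lemma 1.** *For $\varepsilon=0$, Eq. (4) has a static solution $U=(u_1,u_2)$ with $u_j>0$ and $u_1'>0>u_2'$. It tends to $e_\pm$ as $x\to\pm\infty$, exponentially with all derivatives. If a real pair $a\in U+H^1$ is sufficiently close in $L^2\cap L^\infty$ to a translate of $U$, there is a unique nearby translate with $\int(a-U^R)\cdot(U^R)'dx=0$. The centre $R$ depends continuously on $a$, and*

$$
\|a-U^R\|_{H^1}^2\le C\,[E(a)-E(U)]. \tag{8}
$$

*Proof.* As a function of $a$ in the closed quadrant, $W$ vanishes only at $e_\pm$, has positive definite Hessian there, and grows at infinity. Let $E_0$ be the infimum of $E$ over nonnegative pairs joining $e_-$ to $e_+$. Translate each member of a minimizing sequence so that $x=0$ is the last point with $\rho_1/n_1=\rho_2/n_2$. A subsequence converges locally uniformly to some $U$ with $0<E(U)\le E_0$.

Finite energy forces $U$ to tend to a zero of $W$ at each end, and at $+\infty$ this zero is $e_+$. Suppose it were also $e_+$ at $-\infty$. For very negative $x_0$, late members of the sequence would spend almost $E_0$ on $x<x_0$ and almost $E(U)$ on $x>x_0$, which is impossible. Hence $U$ is a minimizer.

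Since $E$ is unchanged by $a_j\to|a_j|$, the sign constraint is inactive and $u_j''=2W_ju_j$. A nonnegative, nontrivial solution of this linear equation is positive. The limits are hyperbolic rest points, so the convergence is exponential.

The Hessian $L=-\partial_x^2+\nabla_a^2W(U)$ is nonnegative, has strictly positive essential spectrum, and annihilates $U'$. Its off-diagonal entry is $4g_{12}u_1u_2>0$. If $0\ne v\in\ker L$, then passing to $(|v_1|,-|v_2|)$ does not increase the quadratic form, so this pair is also in $\ker L$. Equality of the two forms and the strong maximum principle give $v_1v_2<0$ everywhere.

Two such vectors cannot be orthogonal. Thus $\ker L$ is spanned by $U'$, the $u_j$ are monotone, and $L$ is coercive in $H^1$ on the orthogonal complement of $U'$. The implicit function theorem gives $R$. Finally, (8) follows from

$$
E(U+v)-E(U)=\tfrac12\langle Lv,v\rangle+O(\|v\|_\infty\|v\|_2^2).\qquad\square
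$$

*Assumptions.* Fix $K\ge1$. We work on $0\le\tau\le T$, with $T\ge1$. The field $\mathsf M\in C^1([0,T];H^2)$ may depend on $\varepsilon$. We assume that $V$ is supported in $|x|\le K$ and that, for all $\tau$,

$$
\|V\|_1+\varepsilon^{1/6}\|V\|_2+\|\beta\|_\infty+\|\beta'\|_\infty+\varepsilon^{1/2}\|\beta\|_2\le K. \tag{9}
$$

This allows pins as narrow as $\varepsilon^{1/3}$ and transverse fields as wide as $\varepsilon^{-1}$. The total modulation is measured by a number $\Lambda\ge1$ such that

$$
\int_0^T\big(\|\partial_\tau V\|_1+\|\partial_\tau\beta\|_\infty\big)d\tau+\varepsilon\Big(\int_0^T\|\partial_\tau\beta\|_2\,d\tau\Big)^2\le K\Lambda. \tag{10}
$$

We call $\psi_*=(e^{i\gamma_1}u_1,e^{i\gamma_2}u_2)$, with constant $\gamma_j$, an *exact wall*. The initial state is any $\psi(0)\in\psi_*+H^2$ with

$$
\|a(0)-U\|_{H^1}^2+\int(\kappa_1+\kappa_2)\big|_{t=0}\,dx\le K\varepsilon. \tag{11}
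$$

Define an energy $\mathcal E$, an error $\delta$ and a length $\ell$ by

$$
\mathcal E=\varepsilon\Lambda,\qquad \delta=(\varepsilon\Lambda^2T)^{1/3},\qquad \ell=\Lambda T/\delta. \tag{12}
$$

We assume $\delta\le\delta_0$, with $\delta_0$ small. Unless stated otherwise, $\delta_0$ and all constants depend only on $g_{ij}$, $P$ and $K$. Direct substitution gives

$$
\sqrt{\mathcal E\ell}=\frac{T}{\varepsilon}\,\frac{\mathcal E}{\ell}=\delta,\qquad \ell^{-3}\le\mathcal E\le\delta^3,\qquad \varepsilon^2\ell\le\mathcal E,\qquad \ell\ge\max(T/\delta,\varepsilon^{-1/3}). \tag{13}
$$

**Lemma 2.** *The solution of (4) exists for $0\le t\le T/\varepsilon$ and has a continuous centre $R(t)$, with $R(0)=O(\sqrt\varepsilon)$. Moreover*

$$
X(t)^2:=\|a-U^R\|_{H^1}^2+\int(\kappa_1+\kappa_2)\,dx\le C\mathcal E. \tag{14}
$$

*Proof.* The equation for $\psi-\psi_*$ has a nonlinearity that is locally Lipschitz on $H^2$. It therefore has a unique solution in $C(H^2)\cap C^1(L^2)$, which persists while $\|\psi\|_\infty$ is bounded. This regularity justifies (5), (6) and

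$$
\frac{d}{dt}\Big[E(\psi)+\varepsilon\int\psi^\dagger\mathsf M\psi\,dx\Big]=\varepsilon^2\int\psi^\dagger(\partial_\tau\mathsf M)\psi\,dx .
$$

The pair $a(t)-U$ is continuous in $L^2\cap L^\infty$. While Lemma 1 applies, (7) and (8) give $X^2\le C[E(\psi)-E(U)]$. Since $a_1a_2\le u_1^Ru_2^R+C|a-U^R|$, we also have

$$
\Big|\int\psi^\dagger\mathsf M\psi\,dx\Big|\le C\big(\|V\|_1+\|\beta\|_\infty+\|\beta\|_2X\big),
$$

and the same bound holds for $\partial_\tau\mathsf M$.

Let $\bar X$ be the supremum of $X$ up to time $t$. Integrating the energy identity and using (9)–(11), we find $\bar X^2\le C\mathcal E+C\sqrt{\mathcal E}\,\bar X$. Hence $\bar X^2\le C\mathcal E\le C\delta^3$. For small $\delta_0$, the solution thus stays bounded and cannot leave the neighbourhood of Lemma 1. $\square$

By (14), $a_1$ is bounded below on $x\ge R-1$, and $a_2$ on $x\le R+1$. In these regions write $\psi_j=a_je^{i\vartheta_j}$, with $\vartheta_j$ continuous in $(x,t)$. Then $\|\vartheta_j'\|_2\le C\sqrt{\mathcal E}$ there. The phases of the wall are

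$$
\theta_j(t)=\vartheta_j(R(t),t),\qquad \Phi=\theta_1-\theta_2 .
$$

## IV. Motion of the domain wall

We now derive the equations for $R$ and $\Phi$. The effective potential is

$$
\mathcal V(R,\Phi,\tau)=\int\Big[V_1(u_1^R)^2+V_2(u_2^R)^2-2\operatorname{Re}(\beta e^{-i\Phi})\,u_1^Ru_2^R\Big]dx. \tag{15}
$$

By (9), its first and second derivatives in $(R,\Phi)$ are bounded.

Fix a smooth even cutoff $\chi_0$ that equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and is nonincreasing in $|x|$. Put $\chi(x)=\chi_0(x/\ell)$, and define the force and the conversion rate

$$
F=\int\chi f\,dx,\qquad S=\int\chi s\,dx .
$$

For the moment we work on the maximal time interval on which $|R|\le\ell/2$. This restriction is removed in the proof of Theorem 1.

**Lemma 3 (near zone).** *We have $|\vartheta_1-\theta_1|\le C\delta$ on $[R,3\ell]$ and $|\vartheta_2-\theta_2|\le C\delta$ on $[-3\ell,R]$. Also*

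$$
\int_{|x|\le3\ell}\Big(|\rho_j-(u_j^R)^2|+|q_j|+|\bar\psi_1\psi_2-e^{-i\Phi}u_1^Ru_2^R|\Big)dx\le C\delta, \tag{16}
$$

$$
F=-\partial_R\mathcal V+O(\delta),\qquad S=\partial_\Phi\mathcal V+O(\delta). \tag{17}
$$

*Proof.* The phase bounds and the first two terms of (16) follow from (14), the Cauchy–Schwarz inequality and $\sqrt{\mathcal E\ell}=\delta$. For the third term we claim that

$$
|\psi_j(x)-e^{i\theta_j}u_j^R(x)|\le C\sqrt{\mathcal E(1+|x-R|)} .
$$

Let $\|a-U^R\|_\infty\le C_1\sqrt{\mathcal E}$. If $u_j^R(x)\le2C_1\sqrt{\mathcal E}$, both terms on the left are $O(\sqrt{\mathcal E})$. Otherwise put $h=\min\{u_j^R(x),u_j(0)\}$. Monotonicity of $u_j$ gives $a_j\ge h/2$ between $R$ and $x$. The phase of $\psi_j$ therefore varies there by at most $Ch^{-1}\sqrt{\mathcal E|x-R|}$. Since $u_j^R(x)\le Ch$, the claim follows.

The region $|x-R|\le\ell^{1/3}$ thus contributes at most $C\sqrt{\mathcal E}\,\ell^{1/6}\ell^{1/3}=C\delta$. Outside it, the integrand is at most $2u_1^Ru_2^R+C|a-U^R|$, whose integral over the remaining region is $O(\ell^{-1}+\delta)=O(\delta)$. This proves (16).

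Since $\chi=1$ on the support of $V$,

$$
F=\sum_j\int V_j\rho_j'\,dx+2\operatorname{Re}\int\chi\beta'\bar\psi_1\psi_2\,dx .
$$

Replacing $\rho_j$ by $(u_j^R)^2$ costs at most $C\|V\|_2\sqrt{\mathcal E}\le C\sqrt{\ell\mathcal E}=C\delta$. Applying (16) to the other term gives $F=-\partial_R\mathcal V+O(\delta)$. The formula for $S$ follows directly from (16). $\square$

**Lemma 4 (far zone).** *Let $w$ be smooth and supported in an interval of length $\ell$ inside $[\ell,\infty)$, with $|w|+\ell^2|w''|\le C/\ell$. Then each of*

$$
\int wq_2,\qquad \int w\,(q-n_1\vartheta_1'),\qquad \int w\,\big[n_1\partial_t\vartheta_1+c_1^2(\rho-n_1)\big],\qquad \int w\,\big[\Pi-c_1^2(\rho-n_1)\big] \tag{18}
$$

*is $O(\mathcal E/\ell)$. The same holds on $(-\infty,-\ell]$ with the indices exchanged.*

*Proof.* On $x\ge\ell$, the tails of $U^R$ are exponentially small in $\ell$, and $\ell^{-3}\le\mathcal E$. So (14) gives, on this half-line,

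$$
\|a_1-\sqrt{n_1}\|_{H^1}^2+\|\vartheta_1'\|_2^2+\|\psi_2\|_{H^1}^2\le C\mathcal E .
$$

Any term quadratic in these quantities has $L^1$ norm $O(\mathcal E)$ and contributes $O(\mathcal E/\ell)$. This covers $q_2$ and $q-n_1\vartheta_1'=(\rho_1-n_1)\vartheta_1'+q_2$.

Since $V=0$ here, dividing (4) by $\psi_1$ and taking real parts gives

$$
n_1\partial_t\vartheta_1+c_1^2(\rho-n_1)=\frac{n_1}2\Big[(\ln a_1)''+\frac{(a_1')^2}{a_1^2}-(\vartheta_1')^2\Big]-n_1(g_{12}-g_{11})\rho_2+\varepsilon n_1\operatorname{Re}\frac{\beta\psi_2}{\psi_1}.
$$

After two integrations by parts, the first term contributes at most

$$
C\|w''\|_2\,\|\ln(a_1/\sqrt{n_1})\|_{L^2(x\ge\ell)}\le C\ell^{-5/2}\sqrt{\mathcal E} .
$$

The last term contributes at most $C\varepsilon\sqrt{\mathcal E/\ell}$. Both are $O(\mathcal E/\ell)$ by (13), and the other terms are quadratic.

Finally, $\Pi-c_1^2(\rho-n_1)$ equals $-\frac14(\rho-n_1)''$ plus quadratic terms, and is treated in the same way. $\square$

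By (13), an error $O(\mathcal E/\ell)$ accumulates to only $O(\delta)$ over the time $T/\varepsilon$. Below, $\Delta$ denotes the change between $t=0$ and $t=t_0=\tau/\varepsilon$.

*Momentum balance.* Define

$$
Q_0=\int\chi q\,dx+n_1\int_{x>0}\chi'\vartheta_1\,dx+n_2\int_{x<0}\chi'\vartheta_2\,dx .
$$

By (6),

$$
\frac{dQ_0}{dt}=\varepsilon F+\int_{x>0}\chi'(\Pi+n_1\partial_t\vartheta_1)\,dx+\int_{x<0}\chi'(\Pi+n_2\partial_t\vartheta_2)\,dx .
$$

Adding the last two estimates in (18) shows that this is $\varepsilon F+O(\mathcal E/\ell)$. Lemma 3 gives $Q_0=n_2\theta_2-n_1\theta_1+O(\delta)$. Hence

$$
n_2\Delta\theta_2-n_1\Delta\theta_1=\int_0^\tau F\,d\tau'+O(\delta). \tag{19}
$$

*Number balance.* We use a cutoff whose right edge moves towards the wall at the speed of sound:

$$
\zeta(x,t)=\begin{cases}\chi(x),&x\le0,\\[2pt] \chi\big(\max\{0,\,x-\ell-c_1(t_0-t)\}\big),&x\ge0.\end{cases}
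$$

Put $w=-\zeta'$ for $x>0$, and $w=0$ otherwise. For $0\le t\le t_0$, this weight satisfies the hypotheses of Lemma 4. It is nonnegative, has integral $1$, and obeys $\partial_t\zeta=-c_1w$ and $\partial_tw=c_1w'$. Define

$$
Q_1=\int\big[\zeta\rho_1+(\zeta-\chi)\rho_2\big]dx-n_1\int_0^\infty\zeta\,dx-\frac{n_1}{c_1}\int w\vartheta_1\,dx .
$$

Equation (5) gives the exact identity

$$
\begin{aligned}
\frac{dQ_1}{dt}={}&\varepsilon S-\int w(q-n_1\vartheta_1')\,dx-\frac1{c_1}\int w\big[n_1\partial_t\vartheta_1+c_1^2(\rho-n_1)\big]dx\\
&+\int_{x<0}\chi'q_1\,dx-\int_{x>0}\chi'q_2\,dx .
\end{aligned}
$$

By Lemma 4, this is $\varepsilon S+O(\mathcal E/\ell)$.

At $t=t_0$, the cutoffs are supported in $|x|\le3\ell$. With $\nu=\int(u_1^2-n_1\mathbf 1_{x>0})\,dx$, Lemma 3 gives

$$
Q_1(t_0)=\nu-n_1R(t_0)-\frac{n_1}{c_1}\theta_1(t_0)+O(\delta).
$$

At $t=0$, both $\zeta$ and $\zeta-\chi$ equal the indicator function of $[0,c_1t_0]$ outside a set of measure $O(\ell)$. The weight $w$ is supported within $3\ell$ of $c_1t_0$. With $\rho_U=u_1^2+u_2^2$, condition (11) therefore gives

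$$
Q_1(0)=\nu+\int_0^{c_1t_0}(\rho-\rho_U)\,dx-\frac{n_1}{c_1}\Big[\theta_1(0)+\int_0^{c_1t_0}\vartheta_1'\,dx\Big]+O(\delta).
$$

We may replace $n_1\vartheta_1'$ by $q$ here. Indeed, their difference is $(n_1-\rho_1)\vartheta_1'-q_2$, which has norm $O(\sqrt\varepsilon)$ in $L^1(0,\infty)$.

Introduce the incoming sound carried by the initial state:

$$
I_1(\tau)=\int_0^{c_1\tau/\varepsilon}\Big(\frac q{c_1}-\rho+\rho_U\Big)_{t=0}dx,\qquad
I_2(\tau)=\int_{-c_2\tau/\varepsilon}^0\Big(-\frac q{c_2}-\rho+\rho_U\Big)_{t=0}dx. \tag{20}
$$

By (11), $|I_j|\le C\sqrt\tau$, and both vanish for an exact wall. Integrating $dQ_1/dt$ gives the first of the relations

$$
\begin{aligned}
\frac{n_1}{c_1}\Delta\theta_1+n_1\Delta R+\int_0^\tau S\,d\tau'&=I_1+O(\delta),\\
\frac{n_2}{c_2}\Delta\theta_2-n_2\Delta R-\int_0^\tau S\,d\tau'&=I_2+O(\delta).
\end{aligned} \tag{21}
$$

The second follows by reflecting $x$ and exchanging the components, which reverses the signs of $R$, $q$ and $s$.

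It remains to eliminate the common phase. From (2),

$$
\frac1D=\frac{c_1}{n_1}+\frac{c_2}{n_2},\qquad B+\frac{A^2}D=Z:=n_1c_1+n_2c_2 .
$$

Put

$$
J_2=D\Big(\frac{c_1I_1}{n_1}-\frac{c_2I_2}{n_2}\Big),\qquad J_1=c_1I_1-c_2I_2-\frac ADJ_2 .
$$

**Theorem 1.** *Assume (9)–(11) and $\delta=(\varepsilon\Lambda^2T)^{1/3}\le\delta_0$. Then for $0\le\tau\le T$ we have $|R|\le CT$ and*

$$
\begin{aligned}
B\Delta R-A\Delta\Phi&=\int_0^\tau F\,d\tau'+J_1(\tau)+O(\delta),\\
A\Delta R+D\Delta\Phi&=-\int_0^\tau S\,d\tau'+J_2(\tau)+O(\delta).
\end{aligned} \tag{22}
$$

*The functions $F=-\partial_R\mathcal V+O(\delta)$ and $S=\partial_\Phi\mathcal V+O(\delta)$ are continuous, and $F=0$ if $\mathsf M$ is independent of $x$ on $|x|\le2\ell$. For an exact initial wall, $(R,\Phi)$ differs from the solution of (1) with the same initial value by at most $C\delta e^{C\tau}$.*

*Proof.* Solve (21) for $\Delta\theta_1$ and $\Delta\theta_2$. Subtracting the results gives the second line of (22). Inserting them into (19) gives

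$$
Z\Delta R+(c_1+c_2)\int_0^\tau S\,d\tau'=\int_0^\tau F\,d\tau'+c_1I_1-c_2I_2+O(\delta).
$$

Eliminating $\int S$ gives the first line.

Since $F$ and $S$ are bounded, the last display also gives $|R|\le CT\le C\delta\ell$. For small $\delta_0$ this is less than $\ell/2$. The restriction $|R|\le\ell/2$ therefore never becomes active.

For an exact wall, $J_1=J_2=0$. The matrix $G=\left(\begin{smallmatrix}B&-A\\A&D\end{smallmatrix}\right)$ has determinant $DZ>0$. Absorbing the final $O(\delta)$ terms of (22) into the unknown, we obtain a $C^1$ curve $z$ with

$$
z=(R,\Phi)+O(\delta),\qquad G\dot z=-\nabla\mathcal V(z,\tau)+O(\delta). \tag{23}
$$

Gronwall's inequality gives the last assertion. $\square$

For bounded $T$ and $\Lambda$, the error is $O(\varepsilon^{1/3})$. The wall is thus located to a small fraction of its own width.

### A. Pinning potential and its consequences

Let $\beta=0$, and let $V$ be static and independent of $\varepsilon$. Then $\mathcal V$ depends only on $R$, and (1) reduces to

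$$
(n_1c_1+n_2c_2)\,\dot{\bar R}=-\partial_R\mathcal V(\bar R). \tag{24}
$$

The friction coefficient is the sum of the acoustic impedances of the two domains.

**Corollary.** *Start from an exact wall. Suppose that the solution of (24) with $\bar R(0)=0$ tends to a point $R_*$ with $\partial_R^2\mathcal V(R_*)>0$. Then there are constants $C,c>0$, depending also on $V$, such that for small $\varepsilon$,*

$$
|R(t)-\bar R(\varepsilon t)|\le C(\varepsilon+\varepsilon^2t)^{1/3},\qquad 0\le t\le c\,\varepsilon^{-2}. \tag{25}
$$

*Proof.* Take $\Lambda=1$ and $T=\max(1,\varepsilon t)$. By (23), the first component of $z$ satisfies (24) up to $O(\delta)$.

Choose an interval around $R_*$ on which $\partial_R^2\mathcal V$ has a positive lower bound. After some fixed time $\tau_1$, $\bar R$ stays in the middle half of this interval. Gronwall's inequality gives $y=z_1-\bar R=O(\delta)$ up to $\tau_1$.

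Afterwards, while $z_1$ is in the interval, $\dot y=-\lambda(\tau)y+O(\delta)$ with $\lambda$ bounded below by a positive constant. Hence $y$ remains $O(\delta)$. For small $\delta$, this also keeps $z_1$ in the interval. $\square$

*Absence of inertia.* A Newtonian wall would oscillate in the well with a period of order $\varepsilon^{-1/2}$. The actual wall approaches the minimum over a time of order $\varepsilon^{-1}$, monotonically up to the error (25).

A local kick does not change this. Condition (11) allows an initial energy comparable to the pinning barrier. If the disturbance is confined to an interval of length $\varepsilon^{-1/3}$, then $J_1,J_2=O(\varepsilon^{1/3})$, and the wall still obeys (24).

Theorem 1 also covers the point pins of [7], smeared over a width $\varepsilon^{1/3}$. The smearing changes $\partial_R\mathcal V$ by only $O(\delta)$.

## V. Steering of the DW by the modulated magnetic field

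For the second topic we take $V=0$, an exact initial wall, and

$$
\beta=b(\tau)e^{i\alpha(\tau)}\chi_0(\varepsilon^{2/3}x).
$$

Here $b$ and $\alpha$ are $C^1$, with $|b|+|\dot b|+|\dot\alpha|$ bounded. The field is uniform over a region much wider than the wall and its path.

For $T\le\delta_0\varepsilon^{-1/3}$, condition (10) holds with $\Lambda=T$. Then $\delta=\varepsilon^{1/3}T$ and $2\ell\le\varepsilon^{-2/3}$. Theorem 1 gives

$$
F=0,\qquad S=k\sin(\Phi-\alpha)+O(\delta),\qquad k(\tau)=2b(\tau)\int u_1u_2\,dx. \tag{26}
$$

*Dissipative effect.* Equations (1) follow from the Lagrangian $AR\dot\Phi-\mathcal V$ and the dissipation function $\frac12(B\dot R^2+D\dot\Phi^2)$. Up to sign conventions, this is the structure postulated in [7].

The following picture, which is not used in the proofs, explains where the dissipation comes from. The wall acts as a piston and emits the pressure waves

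$$
p_+=c_1(n_1\dot R+S),\qquad p_-=-c_2(n_2\dot R+S).
$$

By (1) and (2), the power they carry away is

$$
\frac{p_+^2}{n_1c_1}+\frac{p_-^2}{n_2c_2}=B\dot R^2+D\dot\Phi^2 .
$$

A wall that advances by converting atoms changes the volume they occupy only if $n_1\ne n_2$. This accounts for the factor $(n_1-n_2)^2$ in $B$.

Suppose $g_{11}\ne g_{22}$, so that $B>0$. Eliminating $R$ from (1) gives Adler's locking equation [15],

$$
\dot{\bar\Phi}=-\omega_c\sin(\bar\Phi-\alpha),\qquad \omega_c=\frac{k}{D+A^2/B}=\frac{k\,c_1c_2(n_1-n_2)^2}{n_1n_2(n_1c_1+n_2c_2)}. \tag{27}
$$

Let $\bar\Phi$ be its solution with $\bar\Phi(0)=\Phi(0)$.

**Theorem 2.** *Let $g_{11}\neq g_{22}$, and let $\delta=\varepsilon^{1/3}T$ be sufficiently small. For every such modulation $b,\alpha$ and all $0\le\tau\le T$,*

$$
R(\tau)=\frac AB\,[\Phi(\tau)-\Phi(0)]+O(\delta),\qquad \frac AB=\Big(\frac1{c_1}+\frac1{c_2}\Big)\frac{n_1n_2}{(n_1-n_2)^2}. \tag{28}
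$$

*Suppose in addition that, for some $\omega_0>0$ and $0\le\varphi_*<\pi/2$,*

$$
\omega_c(\tau)\ge\omega_0,\qquad |\dot\alpha|\le\omega_0\sin\varphi_*,\qquad |\Phi(0)-\alpha(0)|\le\varphi_* .
$$

*Then $|\bar\Phi-\alpha|\le\varphi_*$ and $\Phi=\bar\Phi+O(\delta)$ throughout $[0,T]$. In this second assertion the constants depend also on $\omega_0$ and $\varphi_*$.*

*Proof.* Equation (28) is the first line of (22) with $F=0$.

By (23) and (26), the second component of $z$ satisfies

$$
\dot z_2=-\omega_c\sin(z_2-\alpha)+O(\delta). \tag{29}
$$

The band $|\bar\Phi-\alpha|\le\varphi_*$ is invariant for (27), because the vector field does not point outward at its edges.

Put $y=z_2-\bar\Phi$. While $|y|\le\frac12(\frac\pi2-\varphi_*)$, the mean value theorem gives

$$
\dot y=-\lambda(\tau)y+O(\delta),\qquad \lambda\ge\omega_0\cos\big(\tfrac\pi4+\tfrac{\varphi_*}2\big)>0 .
$$

Since $y(0)=O(\delta)$, we get $y=O(\delta)$. For small $\delta$, the restriction on $y$ is therefore never reached. $\square$

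*Case (I): constant amplitude $b>0$.* Let $\Phi(0)=\alpha(0)=0$. Turn the field with $|\dot\alpha|\le\omega_c\sin\varphi_*$ and stop it at time $\tau_1$. After that time, $\bar\Phi-\alpha$ decays at least at the rate $\omega_c\cos\varphi_*$. Hence

$$
R(\tau)=\frac AB\,\alpha(\tau_1)+O\big(\delta+e^{-\omega_c\cos\varphi_*\,(\tau-\tau_1)}\big),\qquad \tau_1\le\tau\le T. \tag{30}
$$

This is the steering law of [7], now for a conservative system and with a known coefficient. The displacement depends only on the total angle, which may be as large as a small multiple of $\varepsilon^{-1/3}$.

For uniform rotation $\alpha=\omega\tau$ with $\omega>0$, there are two regimes:

$$
R(\tau)=\begin{cases}\dfrac AB\Big(\omega\tau-\arcsin\dfrac\omega{\omega_c}\Big)+O\big(\delta+e^{-\tau\sqrt{\omega_c^2-\omega^2}}\big),&\omega<\omega_c,\\[10pt]
\dfrac AB\Big(\omega-\sqrt{\omega^2-\omega_c^2}\Big)\tau+O(1+\delta\tau),&\omega>\omega_c.\end{cases} \tag{31}
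$$

The constants here depend on $\omega$. The first line follows from Theorem 2 with $\sin\varphi_*=\omega/\omega_c$.

For the second line, put $\varphi=\omega\tau-z_2$ and

$$
\Gamma(\varphi)=\int_0^\varphi\frac{d\sigma}{\omega-\omega_c\sin\sigma}.
$$

Equation (29) gives $d\Gamma/d\tau=1+O(\delta)$. Periodicity of the integrand gives $\Gamma=\varphi/\sqrt{\omega^2-\omega_c^2}+O(1)$. Combining these with (28) proves the claim. Thus the steering law breaks down at $\omega_c$, and beyond it the mean velocity decreases with frequency.

*Case (II): modulated amplitude.* Let $\alpha=0$, let $b$ be bounded below by a positive constant, and let $|\Phi(0)|<\pi/2$. Theorem 2 applies, with

$$
\tan\frac{\bar\Phi}2=\tan\frac{\Phi(0)}2\,\exp\Big(-\int_0^\tau\omega_c\,d\tau'\Big).
$$

Up to $O(\delta)$, the wall settles at $-(A/B)\Phi(0)$, whatever the shape of $b(\tau)$.

*Equal couplings.* If $g_{11}=g_{22}$, then $B=0$ and $A=n_1=n_2$. Equations (22) and (26) now give

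$$
\Phi=\Phi(0)+O(\delta),\qquad R=-\frac1A\int_0^\tau k\sin(\Phi(0)-\alpha)\,d\tau'+O(\delta T).
$$

Under uniform rotation at constant amplitude, the leading term is periodic. The wall only oscillates and does not lock to the field. Steering by sound emission therefore requires $g_{11}\ne g_{22}$.

*Physical observability.* In ordinary units, one slow turn of the field moves the wall by

$$
\frac{2\pi\hbar}m\Big(\frac1{c_1}+\frac1{c_2}\Big)\frac{n_1n_2}{(n_1-n_2)^2}.
$$

This length involves only bulk quantities. It is independent of $g_{12}$, the wall profile and the field amplitude. For $g_{22}=4g_{11}$ it equals $2\pi(2+\sqrt2)\,\hbar/(mc_1)$. Imaging the wall after a known number of turns would test it without a fitted parameter.

*Remark on the kinetic energy.* Inertia does appear in (1) when a static transverse field is present. Take a uniform field with $k>0$ and a pinning well of curvature $\sigma>0$ at $R_*$. Linearizing (1) about $(R_*,\alpha)$ and eliminating $\Phi$ gives

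$$
\frac{DZ}k\,\ddot R+\Big(B+\frac{D\sigma}k\Big)\dot R+\sigma(R-R_*)=0 .
$$

In the original time variable, the mass is $DZ/(\varepsilon k)$. Like Döring's mass [16], it comes from the restoring torque on $\Phi$. As $k\to0$, the characteristic roots tend to $0$ and $-\sigma/Z$, which recovers (24).

## VI. Summary

We have derived the collective equations (1)–(2) from the two-component Gross–Pitaevskii equation, for all immiscible couplings and all initial states satisfying (11). The dissipation function is supplied by sound and has no free parameter.

For the first topic, a weakly pinned wall follows the gradient flow (24), with a small error for $t\ll\varepsilon^{-2}$. For the second, the steering law holds below the frequency (27) whenever $g_{11}\ne g_{22}$, with a small error for $t\ll\varepsilon^{-4/3}$. It fails above that frequency and for equal couplings.

These results concern mean-field dynamics on the infinite line, in weak fields of finite extent. We do not claim that the exponent $1/3$ is optimal. The quantum transmission problem of [7] and the echoes of sound in a finite trap are not treated here.
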